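\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\cLa}{\overline{\Lambda}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dt}{\operatorname{det}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed determinants with real exponents]{Mixed determinants with real
exponents: the exact range of Johnson's conjectures, sparse matrices and
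spectrahedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\dt_\al$ be the determinant with a factor $\al>0$ for each cycle of a
permutation, and for $n\times n$ matrices put
$$\eta_{\al,\beta}(A,B)=\sum_S\dt_\al(A[S])\dt_\beta(B[S']).$$
Borcea and Br\"and\'en proved Johnson's conjectures on the zeros of
$\eta_{1,1}(zA,-B)$. We show that $\eta_{\al,\beta}(zA,-B)$ is real-rooted for
all $A\ge0$ and all Hermitian $B$ if and only if $\al$ is an integer or exceeds
$n-1$, and $\beta$ is an integer or exceeds $n-2$. The interlacing and inertia
statements extend to this whole range. We also find the exact sets of exponents
for which mixed determinants of several arguments are stable or hyperbolic, and
prove that the hyperbolicity cone is then always spectrahedral, which extends a
recent theorem of Sra. For matrices with a chordal zero pattern the exact answer
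is the same, with the clique number in place of $n$. For patterns of maximum
degree $\Delta$, all exponents $\al\ge9\Delta^2$ are admissible. As further
results we determine the fractional finite free convolution powers that preserve
real-rootedness, and show that minor lifts preserve spectrahedrality.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

For $\al>0$ and a matrix $X$ of order $n$ put
$$\dt_\al(X)=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,\al^{c(\sigma)}
\prod_{v=1}^nX_{v\sigma(v)},$$
where $c(\sigma)$ is the number of cycles of $\sigma$, fixed points included.
Write $X[S]$ for the principal submatrix on $S\subseteq[n]=\{1,\ldots,n\}$ and
$S'$ for the complement of $S$. The {\em mixed determinant with exponents}
$\bal=(\al_1,\ldots,\al_m)$ is
$$\eta_\bal(X_1,\ldots,X_m)=\sum_{S_1\sqcup\cdots\sqcup S_m=[n]}
\dt_{\al_1}(X_1[S_1])\cdots\dt_{\al_m}(X_m[S_m]),$$
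where an empty part contributes $1$. For $\bal=(1,\ldots,1)$ this is the mixed
determinant $\eta$ of Borcea and Br\"and\'en \cite{BB1}. An integer exponent
merely repeats an argument, since $\dt_m(X)=\eta(X,\ldots,X)$.

A real polynomial is {\em real stable} if it has no zero with all variables in
the open upper half-plane. The main theorem of \cite{BB1}, Theorem 2.6 there,
concerns pencils
\begin{equation}\label{pencils}
\cL_j=\sum_{k=1}^\ell z_kA_{jk}+B_j,\qquad A_{jk}\ge0,\quad B_j=B_j^*.
\end{equation}
It says that $\eta(\cL_1,\ldots,\cL_m)$ is real stable or zero, and that deleting
an index gives an interlacing polynomial. Johnson's three conjectures, on the
reality, the interlacing and the signs of the zeros of $\eta(zA,-B)$, were
deduced from it.

Two later results strengthen this theorem. Blekherman, Kummer, Sanyal, Shu and
Sun \cite{BKSSS} showed that the {\em minor lift} $\sum_Sp_S\det(X[S])$ of a
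homogeneous multi-affine stable polynomial $\sum_Sp_Sz^S$ is hyperbolic. Sra
\cite{Sra} recently proved that the hyperbolicity cone of $\eta$ is
spectrahedral, that is, defined by a linear matrix inequality (see
Definition~\ref{d-hyp}). This does not follow from hyperbolicity, since the
generalized Lax conjecture is false \cite{OA}.

All these results have integer exponents. Leake and Ravichandran
\cite[Remark 3.10]{LR} noted that only for integer $\al$ is $\dt_\al(zI-B)$
real-rooted for Hermitian matrices $B$ of all orders. We show that as soon as the
order, the treewidth or the degree is bounded, the theory extends to a half-line
of exponents. For an integer $k\ge0$ let
$$W_k=\{1,2,3,\ldots\}\cup(k,\infty).$$
We count the zero polynomial as real-rooted and as interlacing every real-rooted
polynomial.

\begin{theorem}\label{t-johnson}
Let $n\ge2$ and $\al,\beta>0$. The polynomial $\eta_{\al,\beta}(zA,-B)$ is
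real-rooted for all positive semidefinite $A$ and all Hermitian $B$ of order $n$
if and only if
$$\al\in W_{n-1}\quad\text{and}\quad\beta\in W_{n-2}.$$
For these exponents the following also hold.
\begin{itemize}
\item[(a)] For $v\in[n]$ the zeros of $\eta_{\al,\beta}(zA[\{v\}'],-B[\{v\}'])$
interlace those of $\eta_{\al,\beta}(zA,-B)$.
\item[(b)] If $A>0$ then $\eta_{\al,\beta}(zA,-B)$ and $\dt_\beta(zI-B)$ have the
same numbers of positive, zero and negative roots.
\end{itemize}
\end{theorem}

Johnson's conjectures are the case $\al=\beta=1$. Our main theorem allows any
number of arguments, each with its own zero pattern. For a graph $G$ on $[n]$ let
$\cM(G)$ be the real vector space of Hermitian matrices $X$ with $X_{uv}=0$
whenever $u\ne v$ are not adjacent. A graph is {\em chordal} if it has no induced
cycle of length four or more. Its {\em clique number} is the largest order of a
complete subgraph.

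\begin{theorem}\label{t-main}
For $1\le j\le m$ let $\al_j>0$ and let $G_j$ be a chordal graph on $[n]$ with
clique number $\omega_j\ge2$.
\begin{itemize}
\item[(a)] The polynomial $\eta_\bal$ is hyperbolic on
$\cM(G_1)\times\cdots\times\cM(G_m)$ with respect to $(I,\ldots,I)$ if and only
if $\al_j\in W_{\omega_j-2}$ for all $j$. Its hyperbolicity cone is then
spectrahedral.
\item[(b)] The polynomial $\eta_\bal(\cL_1,\ldots,\cL_m)$ is real stable or zero
for all $\ell$ and all pencils \eqref{pencils} with $A_{jk},B_j\in\cM(G_j)$ if
and only if $\al_j\in W_{\omega_j-1}$ for all $j$. In that case, for $v\in[n]$
and a new variable $y$, the polynomial
\begin{equation}\label{deleted}
\eta_\bal(\cL_1,\ldots,\cL_m)+y\,\eta_\bal(\cL_1[\{v\}'],\ldots,\cL_m[\{v\}'])
\end{equation}
is also real stable or zero.
\end{itemize}
\end{theorem}

For unrestricted matrices one has $\omega_j=n$. If moreover
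$\bal=(1,\ldots,1)$, then (b) is the theorem of Borcea and Br\"and\'en and (a) is
Sra's spectrahedrality theorem. Our proof relies on neither statement, though it
uses an idea from \cite{Sra}. That paper also bounds the order of the linear
matrix inequality, which we do not attempt.

A graph of treewidth $\tau\ge1$ is contained in a chordal graph with clique
number $\tau+1$. Hence all the conclusions hold for it when $\al_j\ge\tau$,
however large $n$ is. The next theorem covers patterns, such as grids and
expanders, whose treewidth is unbounded.

\begin{theorem}\label{t-degree}
Let $G_1,\ldots,G_m$ be graphs on $[n]$ of maximum degree at most $\Delta$, where
$\Delta\ge2$, and let $\al_j\ge9\Delta^2$ for all $j$. Then $\eta_\bal$ is
hyperbolic on $\cM(G_1)\times\cdots\times\cM(G_m)$, its cone is spectrahedral,
and it has both stability properties in Theorem~\ref{t-main}~(b).
\end{theorem}

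We do not claim that $9\Delta^2$ is optimal. The complete graph on $\Delta+1$
vertices shows that hyperbolicity fails for non-integers below $\Delta-1$.

The sets $W_{n-2}$ and $W_{\omega-2}$ are familiar from a different problem. They
consist of the entrywise powers that preserve positive semidefiniteness of
nonnegative matrices, by FitzGerald and Horn \cite{FH} for full matrices and by
Guillot, Khare and Rajaratnam \cite{GKR} for chordal patterns.

In \S\ref{s2} we give each cycle its own weight and show that the weights with a
spectrahedral cone form a set which is convex at each vertex separately.
Theorems~\ref{t-johnson} and~\ref{t-main} follow from this. In \S\ref{s3} the
same principle gives a version of the Heilmann--Lieb theorem that tolerates
arbitrary small cycle weights, and with it Theorem~\ref{t-degree}. In \S\ref{s4}
we show that $W_{n-2}$ also governs real powers of multi-affine stable
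polynomials and finite free convolution powers. In \S\ref{s5} we treat minor
lifts and derivative cones, and state two open problems.

\section{Proofs of Theorems~\ref{t-johnson}--\ref{t-main}}\label{s2}

Let $V$ be a finite-dimensional real vector space. We write $D_u$ for the
derivative in the direction $u$, and $E_v$ for the diagonal matrix whose only
nonzero entry is a $1$ in position $(v,v)$.

\begin{definition}\label{d-hyp}
A real homogeneous polynomial $h$ on $V$ is {\em hyperbolic} with respect to $e$
if $h(e)>0$ and $t\mapsto h(x+te)$ is real-rooted for all $x\in V$. Its {\em
hyperbolicity cone} $\La(h)$ is the component of $\{h\ne0\}$ containing $e$, and
$\cLa(h)$ is the closure. We call a hyperbolic polynomial $h$, and its cone, {\em
spectrahedral} if $\La(h)=\{x:L(x)>0\}$ for a linear map $L$ from $V$ to the
Hermitian matrices of some order. Order zero is allowed and gives $\La(h)=V$.
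\end{definition}

We use the following standard facts; see \cite{Ga,Re}, and
\cite[Proposition 22]{Re} for the last one.

\begin{proposition}\label{p-garding}
Let $h$ be hyperbolic with respect to $e$.
\begin{enumerate}
\item $\La(h)$ is a convex cone, and $h$ is hyperbolic with respect to each of
its points. In particular $h$ has no zero in the tube $V+\ii\La(h)$.
\item $x\in\cLa(h)$ if and only if $h(x+te)\ne0$ for all $t>0$. If in addition
$h(x)\ne0$, then $x\in\La(h)$.
\item For $x\in V$, the multiplicity of $t=0$ as a zero of $h(x+ty)$ is the same
for all $y\in\La(h)$.
\end{enumerate}
\end{proposition}

It follows from (1) that a product of spectrahedral polynomials is spectrahedral,
its cone being the intersection of their cones. Likewise, if $h$ is spectrahedral
and $T$ is a linear map with $Te'\in\La(h)$, then $h\circ T$ is spectrahedral
with respect to $e'$, with cone $T^{-1}\La(h)$. We also use Hurwitz' theorem: on
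a domain, a locally uniform limit of zero-free holomorphic functions is zero-free
or identically zero.

The next two lemmas put in general form an idea of Sra \cite{Sra}, who reads
logarithmic derivatives of $\eta$ as extreme eigenvalues and adds them by a
tensor sum. Tensor sums were used earlier for the $k$-ellipse \cite{NPS}. The
hyperbolicity in Lemma~\ref{l-add} is the classical fact on common interlacers
that underlies \cite{MSS1}.

\begin{lemma}\label{l-ratio}
Let $h$ be hyperbolic with respect to $e$ and let $u\in\cLa(h)$. Suppose that
$q=D_uh$ is not the zero polynomial and that $D_uq=0$. Then $q$ is hyperbolic
with respect to $e$, we have $\Im(h/q)>0$ on $V+\ii\La(h)$, and
\begin{equation}\label{cone}
\La(h)=\{x\in\La(q):h(x)>0\}.
\end{equation}
If $h$ is spectrahedral then so is $q$. More precisely, there is then a linear
Hermitian pencil $\left(\begin{smallmatrix}A&B\\B^*&C\end{smallmatrix}\right)$
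such that $\La(q)=\{x:A(x)>0\}$ and
$$h/q=\lambda_{\min}(C-B^*A^{-1}B)\quad\text{on }\La(q).$$
\end{lemma}

\begin{proof}
For $z\in V+\ii\La(h)$ and $\Im s\ge0$ we have $h(z)+sq(z)=h(z+su)\ne0$. Divide
by $s$ and let $s\to\infty$. By Hurwitz' theorem $q$ has no zero in the tube. The
value $s=-h(z)/q(z)$ is excluded, so $\Im(h/q)>0$ there. Taking $z=\ii y$ shows
that $q(y)>0$ for $y\in\La(h)$. Thus $q$ is hyperbolic and the inclusion
$\subseteq$ in \eqref{cone} holds. The cone $\La(q)$ is invariant under
translation by $\RR u$, so the right side of \eqref{cone} is the image of
$\La(q)\times(0,\infty)$ under $(x,s)\mapsto x+(s-h(x)/q(x))u$. It is therefore
connected, which gives the other inclusion.

Now let $\La(h)=\{L>0\}$. Then $L(u)\ge0$, and $L(u)\ne0$ because $h(e-su)<0$ for
large $s$. After a congruence we may assume that $L(u)=0\oplus I$. Let $A,B,C$ be
the corresponding blocks of $L$. For real $s$, the point $x+su$ lies in $\La(h)$
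exactly when
$$A(x)>0\quad\text{and}\quad
s+\lambda_{\min}\bigl(C(x)-B(x)^*A(x)^{-1}B(x)\bigr)>0.$$
By \eqref{cone} this happens exactly when $x\in\La(q)$ and $s+h(x)/q(x)>0$.
Comparing the two conditions proves the last assertion.
\end{proof}

\begin{lemma}\label{l-add}
Let $h_1,\ldots,h_r$ be spectrahedral with respect to $e$, and let
$u\in\cLa(h_i)$ for all $i$. Suppose that $D_uh_1=\cdots=D_uh_r=q\ne0$ and
$D_uq=0$. Then every convex combination $h$ of the $h_i$ is spectrahedral, and
$\La(h)\supseteq\bigcap_i\La(h_i)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-ratio}, $h/q$ has positive imaginary part at $x+te$ whenever
$x\in V$ and $\Im t>0$. Since $h$ is real and $h(e)>0$, it is hyperbolic. We have
$h(e+su)=h(e)+sq(e)>0$ for $s\ge0$, so $u\in\cLa(h)$. Hence \eqref{cone} holds
for $h$, and the inclusion of cones follows.

To prove spectrahedrality it suffices, by induction, to treat $h=ah_1+bh_2$ with
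$a,b>0$. Take the pencils given by Lemma~\ref{l-ratio} for $h_1$ and $h_2$, with
Schur complements $R_1$ and $R_2$, and form
$$L=\begin{pmatrix}
aA_1\otimes I&0&aB_1\otimes I\\
0&bI\otimes A_2&bI\otimes B_2\\
aB_1^*\otimes I&bI\otimes B_2^*&aC_1\otimes I+bI\otimes C_2
\end{pmatrix}.$$
The first two diagonal blocks are positive definite exactly on $\La(q)$. Their
Schur complement is $aR_1\otimes I+bI\otimes R_2$, whose least eigenvalue is
$ah_1/q+bh_2/q=h/q$. By \eqref{cone} we get $\La(h)=\{L>0\}$.
\end{proof}

\begin{lemma}\label{l-two}
Let $g$ be spectrahedral and let $u,u'\in\cLa(g)$ satisfy $D_u^2g=D_{u'}^2g=0$.
If $D_{u+u'}g\ne0$, then $D_{u+u'}g$ is spectrahedral and its cone contains
$\La(g)$.
\end{lemma}

\begin{proof}
Put $h_1=D_ug$, $h_2=D_{u'}g$ and $q=D_uD_{u'}g$. By Lemma~\ref{l-ratio} each
nonzero $h_i$ is spectrahedral with $\La(h_i)\supseteq\La(g)$, so we may assume
that both are nonzero. If $q\ne0$, apply Lemma~\ref{l-add} in the direction
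$u+u'$. If $q=0$, then
$$g(z)+sh_1(z)+s'h_2(z)=g(z+su+s'u')\ne0$$
for $z\in V+\ii\La(g)$ and all real $s,s'$. Hence the holomorphic function
$h_1/h_2$ is real on the tube, and so it is constant. The constant is
$h_1(e)/h_2(e)>0$, so $h_1+h_2$ is a positive multiple of $h_2$.
\end{proof}

We can now adjoin one matrix argument to an arbitrary spectrahedral polynomial.
The direction of hyperbolicity of $\dt_\al$ is always $I$.

\begin{theorem}\label{t-lift}
Suppose that $\dt_\al$ is spectrahedral on $\cM(G)$. Let $h$ be spectrahedral on
$V$ with respect to $e$, and let $u_1,\ldots,u_n\in\cLa(h)$ satisfy
$D_{u_v}^2h=0$ for all $v$. Then
$$\hat h(x,X)=\sum_{S\subseteq[n]}\dt_\al(X[S])\Bigl(\prod_{v\in S}D_{u_v}\Bigr)h(x)$$
is spectrahedral on $V\times\cM(G)$ with respect to $(e,I)$, and
$\La(\hat h)\supseteq\La(h)\times\La(\dt_\al)$.
\end{theorem}

\begin{proof}
We have $D_{E_v}\dt_\al(X)=\al\dt_\al(X[\{v\}'])$, and $E_v\in\cLa(\dt_\al)$ by
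Proposition~\ref{p-garding}~(2). Therefore
$$\hat h=\prod_{v=1}^n\bigl(D_{(u_v,0)}+D_{(0,E_v/\al)}\bigr)
\bigl[h(x)\dt_\al(X)\bigr].$$
This polynomial is nonzero because $\hat h(x,0)=h(x)$. Apply Lemma~\ref{l-two}
$n$ times. Its hypotheses persist, since derivatives commute and the cones
increase.
\end{proof}

\begin{corollary}\label{c-mix}
Let $G_1,\ldots,G_m$ be graphs on $[n]$ such that $\dt_{\al_j}$ is spectrahedral
on $\cM(G_j)$, with cone $\La_j$. Then $\eta_\bal$ is spectrahedral and its cone
contains $\La_1\times\cdots\times\La_m$. If $\cL_j=\sum_kz_kA_{jk}+B_j$ with
$A_{jk}\in\cLa_j$ and $B_j\in\cM(G_j)$, then $\eta_\bal(\cL_1,\ldots,\cL_m)$ and
\eqref{deleted} are real stable or zero.
\end{corollary}

\begin{proof}
For $h=\eta_{\al_1,\ldots,\al_{m-1}}$, $u_v=(E_v/\al_1,0,\ldots,0)$ and
$\al=\al_m$ we have $\hat h=\eta_\bal$. The first assertion thus follows by
induction on $m$. By Proposition~\ref{p-garding}~(1),
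$$\eta_\bal(\cL_1+yE_v/\al_1+\ii\varepsilon I,\ \cL_2+\ii\varepsilon I,\ \ldots,\
\cL_m+\ii\varepsilon I)\ne0$$
when $\varepsilon>0$, $\Im y\ge0$ and all $\Im z_k>0$. As $\varepsilon\to0$ this
polynomial tends to \eqref{deleted}. Now apply Hurwitz' theorem, once with $y=0$
and once with $y$ as a variable.
\end{proof}

It remains to study a single $\dt_\al$. From now on a {\em cycle} is an
unoriented cycle in the complete graph on $[n]$. An edge counts as a cycle of
length two which traverses that edge twice. A {\em weight} is a real function
$\theta$ on the set of cycles, and it is a {\em weight on $G$} if it vanishes on
the cycles not contained in $G$. For Hermitian $X$ put
$$P_\theta(X)=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\prod_c\theta(c)
\prod_{v=1}^nX_{v\sigma(v)},$$
where $c$ runs over the cycles of $\sigma$ other than its fixed points. This is a
real homogeneous polynomial. Polynomials of this kind go back to Gutman and
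Polansky \cite{GP}. We call $\theta$ {\em good} if $P_\theta$ is spectrahedral
with respect to $I$. The constant weight $1$ is good, since it gives the
determinant.

\begin{proposition}\label{p-split}
Good weights have the following properties.
\begin{itemize}
\item[(a)] If $\theta$ is good and $t_f$ is a real number for each edge $f$, then
$c\mapsto\theta(c)\prod_{f\in c}t_f$ is good. Here a cycle of length two receives
the factor $t_f^2$.
\item[(b)] Let $v\in[n]$, and let $\theta_1,\ldots,\theta_r$, $r\ge1$, be good
weights that agree with $\theta$ on all cycles avoiding $v$. If
$\theta=\sum_i\lambda_i\theta_i$ on the cycles through $v$, with all
$\lambda_i\ge0$, then $\theta$ is good.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Compose $P_\theta$ with the linear map that multiplies the two entries
belonging to each edge $f$ by $t_f$. This map fixes $I$.

(b) Apply (a) to $\theta_i$ with $t_f=\sqrt{r\lambda_i}$ for the edges at $v$ and
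$t_f=1$ otherwise. This reduces us to the case $\lambda_i=1/r$. Each permutation
either fixes $v$ or has exactly one cycle through $v$, so
$P_\theta=\frac1r\sum_iP_{\theta_i}$. The derivative $q=D_{E_v}P_{\theta_i}$
involves only cycles avoiding $v$. It is thus independent of $i$, and $q(I)=1$
and $D_{E_v}q=0$. Finally $P_{\theta_i}(E_v+tI)=(1+t)t^{n-1}$, so
$E_v\in\cLa(P_{\theta_i})$. Lemma~\ref{l-add} now applies.
\end{proof}

The next proof follows the usual way of counting the colourings of a chordal
graph: each vertex either takes one of the $r$ colours on its earlier neighbours,
or one of $\al-r$ others. An extra step is needed when $\al-r$ is negative.

\begin{theorem}\label{t-chordal}
If $G$ is chordal with clique number $\omega\ge2$ and $\al\in W_{\omega-2}$, then
$\dt_\al$ is spectrahedral on $\cM(G)$.
\end{theorem}

\begin{proof}
Number the vertices so that the smaller neighbours of each vertex form a clique,
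as is possible in a chordal graph \cite{FG}. Then:
\begin{itemize}
\item[$(*)$] if all interior vertices of a path are larger than both ends, the
ends are adjacent.
\end{itemize}
Indeed, the two neighbours on the path of the largest interior vertex are
adjacent, so the path can be shortened.

For $0\le k\le n$ and a partition $\pi$ of $[k]$, define a weight on $G$ by
setting, for each cycle $c$ of $G$,
$$\theta_\pi(c)=\begin{cases}
\al&\text{if }c\cap[k]=\emptyset,\\
1&\text{if }c\cap[k]\text{ is nonempty and lies in one block of }\pi,\\
0&\text{otherwise.}\end{cases}$$
On $\cM(G)$ we have $\dt_\al(X)=P_{\theta_\emptyset}(\tilde X)$, where $\tilde X$
is $X$ with its diagonal multiplied by $\al$. It therefore suffices to show that
$\theta_\emptyset$ is good.

Assume first that $\al\ge\omega-2$. We show by downward induction on $k$ that
every $\theta_\pi$ is good. For $k=n$ the weight $\theta_\pi$ arises from the
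constant weight $1$ by Proposition~\ref{p-split}~(a) with $t_f\in\{0,1\}$.

Let $k<n$ and $v=k+1$. Let $N$ be the set of neighbours of $v$ in $[k]$, and let
$B_1,\ldots,B_r$ be the blocks of $\pi$ that meet $N$, so that
$r\le|N|\le\omega-1$. Extend $\pi$ to a partition $\pi_i$ of $[v]$ by adding $v$
to $B_i$, and to a partition $\pi_0$ by adding the block $\{v\}$. All the weights
$\theta_{\pi_i}$ agree with $\theta_\pi$ on cycles avoiding $v$. On cycles
through $v$ we have
\begin{equation}\label{rec1}
\theta_\pi=\sum_{i=1}^r\theta_{\pi_i}+(\al-r)\theta_{\pi_0}.
\end{equation}
To see this, let $c$ be a cycle of $G$ through $v$. If $c$ avoids $[k]$, then
\eqref{rec1} reads $\al=r+(\al-r)$. Otherwise follow $c$ from $v$ to its first
vertex in $[k]$. By $(*)$ this vertex is in $N$. So a block containing
$c\cap[k]$ must be one of $B_1,\ldots,B_r$, and $\theta_{\pi_0}(c)=0$. This
proves \eqref{rec1}. If $r\le\omega-2$, its coefficients are nonnegative and
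$\theta_\pi$ is good by Proposition~\ref{p-split}~(b).

Suppose now that $r=\omega-1$. Then $N=\{u_1,\ldots,u_r\}$ with $u_i\in B_i$. Let
$K$ be a component of the graph induced on $\{v+1,\ldots,n\}$ that contains a
neighbour of $v$. By $(*)$, every vertex of $[v]$ with a neighbour in $K$ is
adjacent to the least vertex of $K$. These vertices therefore form a clique of
size at most $\omega-1$ containing $v$. This clique lies in $N\cup\{v\}$ and
omits some vertex of $N$. Choose one, and call it $u_{i(K)}$.

Let $\theta_i'$ be obtained from $\theta_{\pi_i}$ by setting it to zero on every
cycle that uses an edge from $v$ to a component $K$ with $i(K)=i$. By
Proposition~\ref{p-split}~(a) it is good. A cycle of $G$ that uses such an edge
and meets $[k]$ must leave $K$ through some $u_j$ with $j\ne i$, so
$\theta_{\pi_i}$ already vanishes on it. A cycle of $G$ with least vertex $v$ has
all its other vertices in one component $K$, so its weight is changed for exactly
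one $i$. Hence on cycles through $v$
$$\theta_\pi=\sum_{i=1}^r\theta_i'+(\al-r+1)\theta_{\pi_0}.$$
As $\al-r+1=\al-\omega+2\ge0$, Proposition~\ref{p-split}~(b) completes the
induction.

Finally let $\al$ be a positive integer. By restriction it suffices to treat the
complete graph, for which $r$ is the number of blocks of $\pi$. Run the induction
over partitions with at most $\al$ blocks, using \eqref{rec1} only. Its
coefficients are nonnegative, and $\pi_0$ is needed only when $r<\al$.
\end{proof}

Write $(\al)_k=\al(\al-1)\cdots(\al-k+1)$ and let $e_k$ be the $k$-th elementary
symmetric polynomial. Since
$\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\al^{c(\sigma)}=(\al)_k$, for
$a\in\mathbb C^n$ we have
\begin{equation}\label{rankone}
\dt_\al(tI+aa^*)=\sum_{k=0}^n(\al)_k\,e_k(|a_1|^2,\ldots,|a_n|^2)\,(\al t)^{n-k}.
\end{equation}
Newton's inequalities say that $a_k^2\ge a_{k-1}a_{k+1}$ whenever the real
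polynomial $\sum_k\binom dka_kz^k$ is real-rooted. Now
$$(\al)_{d-1}^2-(\al)_{d-2}(\al)_d=(\al)_{d-2}^2\,(\al-d+2),$$
so for $\al>0$ and $d\ge2$
\begin{equation}\label{newton}
\sum_{k=0}^d\binom dk(\al)_k\,z^{d-k}\ \text{ is real-rooted only if }\
\al\in W_{d-2}.
\end{equation}
This makes precise the test with all-ones matrices in \cite[Remark 3.10]{LR}.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Sufficiency in (a), together with spectrahedrality, follows from
Theorem~\ref{t-chordal} and Corollary~\ref{c-mix}.

For sufficiency in (b) it is enough, by Corollary~\ref{c-mix}, to show that
$\cLa_j$ contains every positive semidefinite $A\in\cM(G_j)$. Number the vertices
of $G_j$ as in the last proof. Cholesky elimination, starting from the last
vertex, writes $A$ as a sum of matrices $aa^*$ with $a$ supported on a clique. If
$\al_j\in W_{\omega_j-1}$ then $(\al_j)_k\ge0$ for $k\le\omega_j$, so
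\eqref{rankone} is positive for $t>0$. Thus each $aa^*$ lies in the convex cone
$\cLa_j$, and so does $A$.

For necessity fix $j$, and let $J=aa^*$, where $a$ is the indicator vector of a
largest clique of $G_j$. With $tI+J$ in position $j$ and $tI$ elsewhere,
$\eta_\bal$ equals
$$\sum_k\binom{\omega_j}k(\al_j)_k\bigl((\al_1+\cdots+\al_m)t\bigr)^{n-k}.$$
So hyperbolicity forces $\al_j\in W_{\omega_j-2}$ by \eqref{newton}. In (b) take
$\cL_j=z_1I+z_2J$ and let the other pencils be zero. Every complex number outside
$(-\infty,0]$ is a quotient of two points of the upper half-plane. Stability
therefore puts all zeros of $\dt_{\al_j}(tI+J)$ in $(-\infty,0]$, so
$(\al_j)_k\ge0$ for $k\le\omega_j$. If $\al_j\notin W_{\omega_j-1}$, this fails
for $k=\lceil\al_j\rceil+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-johnson}]
Let $\al\in W_{n-1}$ and $\beta\in W_{n-2}$. Both $\dt_\al$ and $\dt_\beta$ are
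spectrahedral, and we have just seen that $A\in\cLa(\dt_\al)$. Apply
Corollary~\ref{c-mix} with $\cL_1=zA$ and $\cL_2=-B$. This gives real-rootedness.
Setting $y=\ii$ in \eqref{deleted} gives (a), by the Hermite--Biehler theorem
\cite[Theorem 6.3.4]{RS}: if $f,g$ are real and $f+\ii g$ has no zero in the
upper half-plane, then the zeros of $f$ and $g$ are real and interlace.

The point $(I,0)$ lies in the closed cone of $\eta_{\al,\beta}$ and is not a
zero, so it lies in the open cone. If $A>0$, then so does
$(A,0)=(\varepsilon I,0)+(A-\varepsilon I,0)$, where $\varepsilon>0$ is small.
Along the segment from $A$ to $I$ the polynomial $\eta_{\al,\beta}(zA,-B)$ thus
keeps degree $n$ and real zeros. By Proposition~\ref{p-garding}~(3) the
multiplicity of the zero at the origin is constant. By continuity, so are the
numbers of positive and negative zeros. Since
$\eta_{\al,\beta}(zI,-B)=\dt_\beta(\al\beta^{-1}zI-B)$, this proves (b).

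For necessity let $J$ be the all-ones matrix. Taking $A=I$ and $B=-J$ and using
\eqref{newton} gives $\beta\in W_{n-2}$. Suppose that $\al\notin W_{n-1}$, and
put $k=\lceil\al\rceil\le n-1$ and $y=(1,\ldots,1,1-n/k)$. Then
$e_j(y)=\binom nj(1-j/k)$. For $A=J$ and the diagonal matrix $B$ with entries
$-1/(\beta y_v)$ we get
$$y_1\cdots y_n\,\eta_{\al,\beta}(zA,-B)=\sum_{j=0}^n\binom nj(\al)_j
\Bigl(1-\frac jk\Bigr)z^j.$$
The coefficient of $z^k$ is zero, while those of $z^{k-1}$ and $z^{k+1}$ are
positive. By Newton's inequalities this polynomial is not real-rooted.
\end{proof}

\section{Heilmann--Lieb Type Extensions to Graphs of Bounded Degree}\label{s3}

Call a cycle {\em long} if it has length at least three. If $\theta$ is $1$ on
the edges of $G$ and $0$ elsewhere, then $P_\theta$ is a multivariate matching
polynomial. Such polynomials are hyperbolic by Heilmann and Lieb \cite{HL}, and
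their cones are spectrahedral by Amini \cite{Am}. We show that both properties
survive when the long cycles receive small weights of arbitrary signs.

\begin{theorem}\label{t-HL}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$. Let $\theta$ be
a weight on $G$ which equals $1$ on the edges of $G$ and satisfies
$|\theta(c)|\le(3\Delta)^{2-|c|}$ on long cycles. Then $\theta$ is good.
\end{theorem}

\begin{proof}
We reduce the vertices to degree at most two, one at a time, always continuing
along a single path. Put $\rho=1/(3\Delta)$, $b_1=1$ and
$b_k=\frac12\rho^{k-2}$ for $k\ge2$.

Consider triples $(G,\theta,U)$, where $G$ has maximum degree at most $\Delta$,
$\theta$ is a weight on $G$ equal to $1$ on its edges, and every vertex outside
$U\subseteq[n]$ has degree at most two. Call a long cycle {\em crossing} if its
weight is nonzero and it meets both $U$ and the complement of $U$. Call the
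triple {\em admissible} if
\begin{itemize}
\item[(i)] $|\theta(c)|\le\rho^{|c|-2}$ for long cycles contained in $U$;
\item[(ii)] $|\theta(c)|\le1$ for long cycles disjoint from $U$;
\item[(iii)] $|\theta(c)|\le b_{|c\cap U|}$ for crossing cycles;
\item[(iv)] if there are crossing cycles, they all contain a common path $\gamma$
whose vertices are exactly their vertices outside $U$.
\end{itemize}
We prove by induction on $|U|$ that $\theta$ is good in every admissible triple.
The theorem is the case $U=[n]$.

If $U=\emptyset$, then $G$ is a disjoint union of paths and cycles. Applying
Proposition~\ref{p-split}~(b) at one vertex of each long cycle in turn, we may
assume that these cycles have weights $\pm1$. Then $\theta$ arises from the
constant weight $1$ by Proposition~\ref{p-split}~(a) with $t_f\in\{0,\pm1\}$.

Let $U\ne\emptyset$. If there is no crossing cycle, choose any $v\in U$.
Otherwise the vertices of $\gamma$ have degree two, so all crossing cycles leave
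$\gamma$ by the same two edges $f_0$ and $f_0'$. Let $v$ and $v'$ be the ends of
these edges in $U$. In both cases every crossing cycle passes through $v$. If $v$
is isolated, we simply remove it from $U$.

Call a pair $p$ of edges at $v$ {\em active} if it lies on a long cycle of
nonzero weight. We give each edge $f$ of an active pair $p$ a share $s_{p,f}$, as
in the table below. The cycles of nonzero weight using $p$ lie in $U$ in the
first row and are crossing in the other rows. The last column gives
$k=|c\cap U|$ for these cycles.
$$\begin{array}{l|c|c}
\text{active pair}&\text{shares}&k\\ \hline
\text{both edges lead into }U&2\rho,\ 2\rho&k\ge3\\
\{f_0,f_0'\},\text{ when }v'=v&1,\ 1&k=1\\
\{f_0,vv'\},\text{ when }v'\ne v&3/4,\ 1/3&k=2\\
\{f_0,vw\}\text{ with }w\in U\setminus\{v'\},\text{ when }v'\ne v&
1/(4\Delta),\ 1/3&k\ge3
\end{array}$$
By (iv) there are no other active pairs. The total share $s_f=\sum_ps_{p,f}$ of
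each edge at $v$ is at most $1$. Indeed, for an edge into $U$ it is at most
$2\rho\Delta+1/3=1$, and for $f_0$ with $v'\ne v$ it is at most
$3/4+\Delta/(4\Delta)=1$.

We define weights $\theta_p$ and $\theta_f$ that agree with $\theta$ on cycles
avoiding $v$. For an active pair $p$, let $\theta_p$ equal $s_{p,f}$ on the edges
$f\in p$, equal $\theta$ on long cycles using $p$, and vanish on the other cycles
through $v$. For an edge $f$ of $G$ at $v$, let $\theta_f$ equal $1$ on $f$ and
vanish on the other cycles through $v$. On cycles through $v$ we then have
$$\theta=\sum_p\theta_p+\sum_f(1-s_f)\theta_f.$$
By Proposition~\ref{p-split}~(b) it suffices to show that all $\theta_p$ and
$\theta_f$ are good. In each case delete from $G$ the edges of weight zero and
replace $U$ by $U\setminus\{v\}$. The vertex $v$ now has degree at most two, and
every crossing cycle still passes through $v$. For $\theta_f$ there is no
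crossing cycle, so the new triple is admissible and $\theta_f$ is good.

For $p=\{f,g\}$ use Proposition~\ref{p-split}~(a) to rescale the weights of $f$
and $g$ to $1$. This operation is invertible, and it divides the weight of each
long cycle through $v$ by $\sqrt{s_{p,f}s_{p,g}}$. Such a cycle has $k-1$
vertices in $U\setminus\{v\}$. In the four rows of the table, its new weight has
modulus at most
$$\frac{\rho^{k-2}}{2\rho}=b_{k-1},\qquad 1,\qquad 2b_2=b_1,\qquad
\sqrt{12\Delta}\;b_k\le3\Delta\,b_k=b_{k-1},$$
respectively. So (i)--(iii) hold. Condition (iv) holds with the one-vertex path
$v$ in the first row, and with $\gamma$ extended by $f_0$ in the last two rows.
In the second row no crossing cycle remains. By induction $\theta_p$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-degree}]
Fix $j$ and write $G=G_j$ and $\al=\al_j$. The weight $\theta(c)=\al^{1-|c|/2}$
on $G$ satisfies the hypotheses of Theorem~\ref{t-HL}. On $\cM(G)$ we have
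$\dt_\al(X)=\al^nP_\theta(\tilde X)$, where now $\tilde X$ is $X$ with its
off-diagonal entries divided by $\sqrt\al$. Hence $\dt_\al$ is spectrahedral on
$\cM(G)$.

Let $A\in\cM(G)$ be positive semidefinite. For each edge $uv$ let $A^{uv}$ be the
matrix supported on $\{u,v\}$ with diagonal entries $A_{uu}/\Delta$,
$A_{vv}/\Delta$ and off-diagonal entries $A_{uv}$, $A_{vu}$. Since
$|A_{uv}|^2\le A_{uu}A_{vv}$ and $\al\ge\Delta^2$, for $t>0$ we have
$$\dt_\al(tI+A^{uv})=(\al t)^{n-2}\Bigl[\al^2\Bigl(t+\frac{A_{uu}}\Delta\Bigr)
\Bigl(t+\frac{A_{vv}}\Delta\Bigr)-\al|A_{uv}|^2\Bigr]>0.$$
Thus $A^{uv}\in\cLa(\dt_\al)$. The matrix $A$ is the sum of the $A^{uv}$ and a
nonnegative diagonal matrix, so $A\in\cLa(\dt_\al)$. Now apply
Corollary~\ref{c-mix}.
\end{proof}

\section{Real Powers of Stable Polynomials and Finite Free Convolutions}\label{s4}

The exponent $n-2$ is not special to determinants. Every multi-affine polynomial
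$f$ in which $z_1\cdots z_n$ has coefficient $1$ can be written as
$f=F(\partial)\,z_1\cdots z_n$. Here $F(w_1,\ldots,w_n)$ has constant term $1$
and is unique modulo $w_1^2,\ldots,w_n^2$. Put
$$f^{\boxplus\al}=F(\partial)^\al\,z_1\cdots z_n,$$
the power being defined by the binomial series.

\begin{theorem}\label{t-power}
If $n\ge2$, $\al\in W_{n-2}$ and $f$ as above is real stable, then
$f^{\boxplus\al}$ is real stable.
\end{theorem}

\begin{proof}
We use induction on $n$, and include the trivial exponent $\al=0$. For $n=2$
write $f=(z_1+a)(z_2+b)-c$, which is stable exactly when $c\ge0$. Then
$f^{\boxplus\al}=(z_1+\al a)(z_2+\al b)-\al c$ is stable too.

Let $n\ge3$ and $\al\in W_{n-2}$, so that $\al-1\in W_{n-3}\cup\{0\}$. Write
$F=F_0+w_nF_1$ with $F_0,F_1$ free of $w_n$. Modulo $w_n^2$ we have
$$F^\al=H\,F_0^{\al-1},\qquad H=F_0+\al w_nF_1.$$
The polynomial $F_0(\partial)z_1\cdots z_{n-1}=\partial f/\partial z_n$ is
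stable, so $F_0(\partial)^{\al-1}z_1\cdots z_n$ is stable by induction. The
polynomial $g=H(\partial)z_1\cdots z_n=\al f(z_1,\ldots,z_{n-1},z_n/\al)$ is
stable as well. By \cite[Theorem 1.1]{BB2}, a linear operator $T$ on multi-affine
polynomials maps stable polynomials to stable polynomials or zero if
$T\bigl[\prod_v(z_v+y_v)\bigr]$ is stable in $(z,y)$. For $T=H(\partial)$ this
symbol is $g(z+y)$. Since $f^{\boxplus\al}\ne0$, it is stable.
\end{proof}

A monic polynomial of degree $n$ can be written as $p=\Phi(d/dz)z^n$ with
$\Phi(0)=1$, and finite free additive convolution \cite{MSS2} multiplies the
series $\Phi$. Arizmendi and Perales \cite{AP} considered the fractional powers
$p^{\boxplus\al}=\Phi(d/dz)^\al z^n$, and showed that for real-rooted $p$ they
are real-rooted when $\al$ is large enough. We can give the exact range.

\begin{corollary}
Let $n\ge2$ and $\al>0$. Then $p^{\boxplus\al}$ is real-rooted for every monic
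real-rooted $p$ of degree $n$ if and only if $\al\in W_{n-2}$.
\end{corollary}

\begin{proof}
The polynomial $f=\Phi(\partial_1+\cdots+\partial_n)z_1\cdots z_n$ is symmetric
and multi-affine with $f(z,\ldots,z)=p(z)$. It is therefore stable by the
Grace--Walsh--Szeg\H o theorem \cite[Theorem 3.4.1b]{RS}. As
$f^{\boxplus\al}(z,\ldots,z)=p^{\boxplus\al}(z)$, sufficiency follows from
Theorem~\ref{t-power}. For $p=z^{n-1}(z+n)$ we have $\Phi(w)=1+w$, and
$p^{\boxplus\al}$ is the polynomial in \eqref{newton} with $d=n$.
\end{proof}

\section{Lax Type Results and Open Problems}\label{s5}

The polynomial $h$ in Theorem~\ref{t-lift} need not come from determinants. That
theorem therefore extends the spectrahedrality theorem of \cite{Sra} even for
$\al=1$. In particular, it decides when the minor lifts of \cite{BKSSS} have
spectrahedral cones.

\begin{corollary}
Let $p=\sum_Sp_Sz^S$ be a homogeneous multi-affine real stable polynomial in
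$n\ge2$ variables with $p(1,\ldots,1)>0$, and let $\al\in W_{n-2}$. Then
$P(X)=\sum_Sp_S\dt_\al(X[S])$ is spectrahedral with respect to $I$ if and only if
$p$ is spectrahedral with respect to $(1,\ldots,1)$.
\end{corollary}

\begin{proof}
The restriction of $P$ to diagonal matrices is a positive multiple of $p$, which
gives one implication. For the other, note that $\La(p)$ contains the open
positive orthant. Apply Theorem~\ref{t-lift} to $h=p$, with the standard basis
vectors as the $u_v$. Then $P(X)=\hat p(0,X)$. The point $(0,I)$ lies in
$\cLa(\hat p)$ and $P(I)>0$, so it lies in $\La(\hat p)$. Hence the restriction
$P$ is spectrahedral.
\end{proof}

\begin{corollary}\label{c-der}
Let $h$ be spectrahedral, and let each of $a_1,\ldots,a_k$ be a sum of vectors
$u\in\cLa(h)$ with $D_u^2h=0$. Then $D_{a_1}\cdots D_{a_k}h$ is spectrahedral or
zero.
\end{corollary}

\begin{proof}
Write $a_1=u_1+\cdots+u_n$ in this way, and assume that $D_{a_1}h\ne0$. Apply
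Theorem~\ref{t-lift} with $\al=1$ and $G$ complete. If $J$ is the all-ones
matrix, then $\hat h(x,tJ)=h(x)+tD_{a_1}h(x)$. We have
$\La(h)\times\{0\}\subseteq\La(\hat h)$ and $(0,J)\in\cLa(\hat h)$. So
$h+tD_{a_1}h$ is spectrahedral in $(x,t)$, and $(0,1)$ lies in its closed cone.
By Lemma~\ref{l-ratio}, $D_{a_1}h$ is spectrahedral and its cone contains
$\La(h)$. The hypotheses on $a_2,\ldots,a_k$ now hold for $D_{a_1}h$, and we
iterate.
\end{proof}

For $h=\det$, Corollary~\ref{c-der} covers the mixed discriminants
$D_{A_1}\cdots D_{A_k}\det$ with arbitrary positive semidefinite $A_i$. The case
$A_1=\cdots=A_k=I$ is due to Kummer \cite{Ku}, and its restriction to diagonal
matrices to Br\"and\'en \cite{Br}.

Theorem~\ref{t-main} settles the chordal patterns. For other graphs we have only
bounds, and two questions stand out.

\begin{problem}
Is $\dt_\al$ hyperbolic on $\cM(G)$ whenever $G$ has maximum degree $\Delta\ge2$
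and $\al\ge\Delta-1$?
\end{problem}

\begin{problem}
Is there a constant $\al_0$ such that $\dt_\al$ is hyperbolic on $\cM(G)$ for all
planar graphs $G$ and all $\al\ge\al_0$? The graph $K_4$ shows that one would
need $\al_0\ge2$.
\end{problem}

\end{document}
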